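# Global Asymptotic Optimality of Whittle's Index Policy for the Age of Information with Dithered Ages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central entity schedules $M$ of $N$ users per slot over unreliable channels in order to minimize their weighted average age of information. Whittle's index policy is known to be asymptotically optimal for two classes of users and, for more classes, under a recurrence assumption checked only by simulation. We show that both the assumption and the class structure can be dropped once the ages are not confined to the integers. Our bounds hold for finite $N$, for untruncated ages, from every initial state, and with all users distinct. When sampling instants are uniform within a slot and $M/N$ is below a constant, Whittle's index policy is optimal within a factor $1+O(\log N/M)$. In the usual integer model, perturbing each age by at most one slot before computing its index gives the factor $1+O(\sqrt{\log N/N})$ for each such fixed $M/N$. A linear index attains the same factor for every $M/N$. Without the perturbation, Whittle's index policy can lose more than 8% for arbitrarily small $M/N$.

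## I. Introduction

The Age of Information (AoI) [1] is the time elapsed since the generation of the freshest update held by a monitor. A basic problem is to decide which $M$ of $N$ users should transmit in each slot when transmissions can fail. This is a restless bandit problem, and its standard heuristic is Whittle's index policy [2]. Kadota et al. [3] derived the index for the AoI. In simulations, this policy and the related Max-Weight policy are nearly optimal, but their known guarantees are constant factors [3], [4].

Maatouk, Kriouile, Assaad and Ephremides [5] studied the regime $M=\alpha N$, with finitely many classes and truncated ages. They proved local asymptotic optimality, and global asymptotic optimality under a recurrence assumption. Kriouile, Assaad and Maatouk [6] removed the assumption for two classes, under a condition on $\alpha$. General results on index policies likewise assume that the fluid limit has a global attractor [7]–[9].

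Other policies avoid this assumption. For finite state spaces and under mixing conditions, giving priority by user identity yields a gap $O(1/\sqrt N)$ [10], even for distinct users [11]. Model predictive control also applies to distinct users [12]. Jiang [13] analyzed a threshold policy for the AoI with one channel and finitely many classes. None of these works explains why ranking users by a fixed function of their age works.

We give such an explanation. Our contributions are as follows.

- We prove an exponential inequality for one user facing an arbitrary time-varying threshold (Lemma 3). Summing it over the users shows that the threshold of an index policy cannot oscillate (Theorem 1). No fluid limit is used.
- With real-valued time stamps and $\alpha\le\alpha_0$, we prove that Whittle's index policy itself has relative gap $O(\log N/M)$ (Theorem 2).
- In the integer model of [5], we prove that a random perturbation of the ages by at most one slot, called a dither, makes the policy asymptotically optimal for every fixed $\alpha\le\alpha_0$. A linear index achieves this for every $\alpha<1$ (Theorem 3).
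- We show that the dither cannot be omitted, and that the rate in Theorem 3 is sharp up to $\sqrt{\log N}$ relative to the relaxed problem.

The results have three limits. The constants, including $\alpha_0$, depend on the range of the weights and success probabilities and are not optimized. Whittle's index is not covered for $\alpha>\alpha_0$. The gaps vanish only when $M/\log N\to\infty$.

Several ingredients come from other fields. Lemma 3 is a time-reversal argument in the spirit of the Hatano–Sasa identity [14] and of relative entropy methods for renewal equations [15]. The union bound over threshold paths is the usual description-length argument. Dither is a classical way of smoothing a nonlinearity in a feedback loop [16].

Section II gives the model and Section III the relaxation and the policies. Section IV studies the threshold and Section V proves optimality. Section VI contains the two examples, and Section VII concludes. Proofs are in the appendices.

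## II. System Model

### A. Network description

There are $N$ users and $M<N$ channels. We write $\alpha=M/N$ and $\ell=N/M$. User $i$ has a weight $w_i$ and a success probability $p_i=1-q_i$, where for some fixed $\Lambda\ge1$
$$1\le w_i\le\Lambda,\qquad 1/\Lambda\le p_i\le1 .$$
We set $a_i(t)=1$ if user $i$ is scheduled in slot $t$. It then delivers a fresh packet with probability $p_i$, independently of everything else, in which case we set $d_i(t)=1$. Otherwise these variables are $0$.

### B. Age metrics

The *integer age* $h_i(t+1)$ equals $1$ if $d_i(t)=1$, and $h_i(t)+1$ otherwise.

The *fine age* $y_i$ also grows by one per slot. After a delivery in slot $s$ it restarts from $y_i(s+1)=U_i(s)$, where the $U_i(s)$ are independent and uniform on $(0,1)$. The initial integer ages are arbitrary and receive independent uniform fractional parts in the same way. Thus $h_i=\lceil y_i\rceil$.

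We consider two models.

- In the **integer model**, the age is $z_i=h_i$ and the $U_i(s)$ are random numbers drawn by the scheduler. With unit weights, this is the model of [5] without truncation.
- In the **real model**, each sample is taken at a uniformly random instant of a slot, which is learned on delivery. The age is $z_i=y_i$.

### C. Problem formulation

The cost of a causal policy $\pi$ is
$$J^\pi=\limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t=1}^T\sum_{i=1}^N w_iz_i(t).$$
Let $J^{OPT}$ be its infimum subject to $\sum_ia_i(t)\le M$ for all $t$.

Below, $c,C>0$ denote constants that depend only on $\Lambda$ and, where it appears, on the parameter $B$ of Definition 1. We write $x\asymp x'$ for $cx'\le x\le Cx'$.

## III. Lagrangian Relaxation and Whittle's Index

### A. Structural results

The *threshold policy* $n\ge0$ schedules a user exactly when $y\ge n$. After a delivery, the user idles for
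$$K(n)=\#\{k\ge0:k+U<n\}$$
slots, and $\mathbb EK(n)=n$. Hence user $i$ is scheduled a fraction $r_i(n)=1/(1+p_in)$ of the time.

Fix one user and $\nu\ge0$. Let $z_0$ be the age just after a delivery, that is, $1$ or $U$. Define
$$D(z)=w(z-\nu)-pw\sum_{j\ge1}(\nu-z-j)^+,\qquad g=w(\nu+1/p),$$
$$W=-\mathbb ED(z_0-1),\qquad V(z)=(D(z-1)+W)/p .$$

**Proposition 1.** If action $a$ is taken at age $z$ and $z'$ is the next age, then
$$wz+Wa+\mathbb EV(z')-V(z)=g+\big[D(z)^+-aD(z)\big].\tag{1}$$

The proof is in Appendix A. We call the bracket the *regret*. It is nonnegative, and it vanishes for $a=\mathbf 1\{z\ge\nu\}$. So this rule is optimal when each attempt costs $W$. Since $W$ increases with $\nu$, its value at $\nu=x$ is Whittle's index of age $x$:
$$W_i(x)=\begin{cases}w_i\big(x+p_ix(x-1)/2\big)&\text{in the integer model [3]},\\ w_i\big(x+1/2+p_ix^2/2\big)&\text{in the real model.}\end{cases}\tag{2}$$
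We use these increasing polynomials for all real $x\ge0$.

### B. Relaxed problem

Let $J^{RP}\le J^{OPT}$ be the optimal cost when at most $M$ channels may be used on average only.

**Proposition 2.** In the real model, assume $\alpha<1/(1+\Lambda)$. There are a price $W^*$, with corresponding values $\nu_i$ and $g_i$, and thresholds $l_i$ with the following properties.

1. In the real model, $l_i=\nu_i$. In the integer model, $l_i$ is an integer and $l_i\le\nu_i\le l_i+1$. In both, the threshold policy $l_i$ has no regret.
2. $M-1\le\sum_ir_i(l_i)\le M$.
3. $J^{RP}=\sum_ig_i-MW^*$.
4. $l_i+1\asymp\sqrt{W^*}\asymp\ell$ and $J^{RP}\ge cN\ell$.

The proof is in Appendix A. By (1), if a policy uses all $M$ channels and has bounded mean ages, then $J^\pi-J^{RP}$ is its long-run average total regret.

### C. Index policies

Each of the following policies schedules the $M$ users with the largest indices.

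- **Whittle's index policy** in the real model uses $W_i(y_i(t))$.
- The **dithered Whittle policy** in the integer model uses $W_i(y_i(t)+o_i)$, with fixed shifts $o_i\in[0,1]$. The argument differs from $h_i(t)$ by at most one. The shifts are *tuned* if $W_i(l_i+o_i)=W^*$.
- The **relative-age policy** in the integer model uses $y_i(t)/l_i$, which is $+\infty$ if $l_i=0$.

## IV. Concentration of the Threshold

### A. Regular index policies

Let the index of user $i$ be $\varphi_i(y_i(t))$, where $\varphi_i$ is continuous and strictly increasing on $[0,\infty)$. Let $n_i$ be its inverse.

**Definition 1.** Let $B\ge1$. The policy is *$(B,\kappa)$-regular* if there are levels $0\le\theta_0<\theta^*$ such that, for all $i$:

- **(R1)** $\varphi_i(y)\ge y/B$ for all $y$, $\varphi_i(0)\le\theta_0$, and $\ell/B\le\theta^*\le B\ell$.
- **(R2)** On $[\theta_0,\infty)$, the function $n_i$ is $C^1$, with $n_i(\theta)\ge\theta/B$, $1/B\le n_i'\le B$, and
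$$\left|\frac{n_i'(\theta)}{n_i'(\theta^*)}-1\right|\le\kappa\min\left(1,\frac{|\theta-\theta^*|}{\ell}\right).$$
- **(R3)** After the first $N$ slots, more than $M$ users always have an index above $\theta_0$.

Thus $\kappa$ measures how far the indices are from being affine. We put
$$n_i^*=n_i(\theta^*)\asymp\ell,\qquad r_i=r_i(n_i^*)\asymp1/\ell,\qquad \sigma=\frac1M\Big|\sum_ir_i-M\Big|.$$

### B. The threshold process

Let $H$ be the largest initial integer age. We place time $0$ at $N+4H$ slots after the start, which does not change the cost. Let $X(t)$ and $X'(t)$ be the $M$-th and $(M+1)$-th largest indices. For $t\ge0$, almost surely $X(t)>X'(t)>\theta_0$.

**Lemma 1.** There is a level $x_0\asymp\ell$, with $x_0\ge\theta^*+\ell$, such that for $t\ge0$
$$\Pr(X(t)\ge x)\le e^{-cMx}\quad(x\ge x_0),\qquad \Pr(h_i(t)\ge k)\le Ce^{-ck}\quad(k\ge C\ell).$$

**Lemma 2.** There are a probability distribution $\mu$ on a countable set and a choice of $\theta(t)\in(X'(t),X(t)]$, determined by the state, such that
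$$\theta(t+1)-\theta(t)\le B+1,\qquad \mathbb E\log\frac1{\mu(\theta(t))}\le C\log N .$$

Both lemmas are proved in Appendix B. User $i$ is scheduled exactly when $y_i(t)\ge n_i(\theta(t))$. So the users interact only through $\theta$, which can be described with $O(\log N)$ bits per slot.

### C. One user and an arbitrary threshold

Write $\Delta f(t)=f(t)-f(t-1)$ and $\psi(x)=\min(x^2,|x|)$.

**Lemma 3.** Let $R\ge1$ and $0<\eta\le p^2/(12R)$. Let $n(0),\dots,n(T)\ge0$ be deterministic, with $\Delta n\le R$. Schedule one user in slot $t\in[1,T]$ exactly when $y(t)\ge n(t)$. Let $\mathcal A$ be the set of its scheduled slots after its first delivery in $[1,T]$, up to and including its last one. For any initial condition,
$$\mathbb E\exp\sum_{t\in\mathcal A}\big[p\,\Delta n(t)+\eta\,\psi(\Delta n(t))\big]\le T^2 .$$

The proof is in Appendix C. The idea is that when the threshold rises, the newly eligible time stamps fill an interval shorter than a slot. After delivery they are spread over a full slot, which creates entropy. As entropy cannot grow forever, a user cannot be scheduled preferentially while its threshold rises.

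### D. Concentration

Define
$$\delta(t)=\min(\theta(t),x_0)-\theta^*,\qquad \|f\|^2=\limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t=1}^Tf(t)^2,$$
$$\mathcal E=\limsup_{T\to\infty}\frac1T\,\mathbb E\sum_{t=1}^T\psi(\Delta\theta(t)).$$
Both $\|\delta\|$ and $\mathcal E$ are finite by Lemma 1.

Exactly $M$ users are scheduled in every slot. Therefore the linear terms in Lemma 3, suitably weighted, add up to a telescoping sum, and only the $\psi$ terms remain.

**Proposition 3.** $\ \mathcal E\le C\dfrac{\log N}M+C\kappa\Big(\mathcal E+\dfrac{\|\delta\|^2}{\ell^2}\Big)$.

A slowly varying threshold must stay close to the level at which demand equals capacity.

**Proposition 4.** $\ \|\delta\|^2\le C\ell^2\big(\mathcal E+\sigma^2+1/M\big)$.

The proofs are in Appendices D and E. Substituting the second inequality into the first gives the following.

**Theorem 1.** There is $\kappa_0=\kappa_0(\Lambda,B)>0$ such that every $(B,\kappa_0)$-regular policy satisfies, from every initial state,
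$$\mathcal E+\frac{\|\delta\|^2}{\ell^2}\le C\varepsilon,\qquad\text{where}\quad\varepsilon=\frac{\log N}M+\sigma^2 .$$

## V. Global Optimality

We first convert Theorem 1 into a bound on the regret.

**Proposition 5.** Consider a $(B,\kappa_0)$-regular policy with $|n_i^*-l_i|\le b\le B$ for all $i$. Its average total regret is at most

- $CM\ell^2\varepsilon$ in the real model, if $b=0$;
- $CM(\ell^2\varepsilon+\ell\sqrt\varepsilon)$ in the integer model, if $b=0$;
- $CM(\ell^2\varepsilon+1)$ in the integer model, for any $b\le B$.

The proof is in Appendix F. We can now state the main results, which are proved in Appendix G. In both, $\alpha_0>0$ and $C$ depend only on $\Lambda$, and the initial ages are arbitrary.

**Theorem 2 (Real model).** If $M\le\alpha_0N$, then Whittle's index policy satisfies
$$J^{OPT}\le J^\pi\le\Big(1+C\,\frac{\log N}{M}\Big)J^{RP}.$$

**Theorem 3 (Integer model).** The bound
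$$J^{OPT}\le J^\pi\le\Big(1+C\,\frac{\log N}M+C\,\frac{\sqrt{M\log N}}N\Big)J^{RP}\tag{3}$$
holds for

(a) the dithered Whittle policy with tuned shifts, if $M\le\alpha_0N$;

(b) the relative-age policy, for every $M<N$.

Moreover, if $M\le\alpha_0N$, then

(c) the dithered Whittle policy with arbitrary shifts, and the dithered Max-Weight policy with index $\sqrt{w_ip_i}\,y_i(t)$, satisfy
$$J^\pi\le\Big(1+C\,\frac{\log N}M+C\alpha^2\Big)J^{RP}.$$

For fixed $\alpha$, the relative gaps in Theorem 2 and in (3) are $O(\log N/N)$ and $O(\sqrt{\log N/N})$, respectively. Part (c) needs no knowledge of $W^*$. It gives asymptotic optimality whenever $\log N\ll M\ll N$.

## VI. Sharpness of the Results

**Proposition 6.** In the integer model with $\Lambda=e^2$, for every sufficiently large integer $K$ and all sufficiently large $M$, there is a network with $N=KM$ and an initial state for which the undithered index $W_i(h_i(t))$ gives $J^\pi>1.08\,J^{OPT}$.

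This example uses reliable channels and unequal weights, both of which Theorem 3 allows.

**Proposition 7.** In the integer model with $w_i=1$, $p_i=1/2$ and $M=2N/3$, we have $J^{OPT}\ge(1+c/\sqrt N)J^{RP}$.

Hence no policy can improve (3) for all networks by more than a factor $\sqrt{\log N}$ in the gap at fixed $\alpha$. Both propositions are proved in Appendix H.

## VII. Conclusion

With fine ages and a small enough fraction of scheduled users, Whittle's index policy is globally asymptotically optimal for fully heterogeneous users, at an explicit rate. A linear index has this property for every fraction. It remains open whether Theorem 2 holds for all $\alpha$, and what a dither of one slot achieves when $M=O(\log N)$.

## Appendix A. Proofs of Propositions 1 and 2

**Proposition 1.** We have $D(z)^+=w(z-\nu)^+$ and $D(z)-D(z-1)=w+pw(\nu-z)^+$. Hence
$$V(z+1)-V(z)=g-wz+D(z)^+ .$$
Since $\mathbb EV(z_0)=0$, the left side of (1) equals $wz+V(z+1)-V(z)-aD(z)$. This proves (1). We also record that
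$$|D(z)|\le C\big(|z-\nu|+|z-\nu|^2\big),\qquad D(z)=w(z-\nu)\ \text{ for }z\ge\nu.\tag{4}$$

**Proposition 2.** In the real model, at price $\Lambda/2$ all the $\nu_i$ lie in $[0,\Lambda/2]$, so $\sum_ir_i(\nu_i)>M$. This sum decreases continuously to $0$ as the price grows. Choose $W^*$ where it equals $M$.

In the integer model, list the pairs $(i,h)$, $h\ge1$, in nondecreasing order of $W_i(h)$. Start with all $l_i=0$ and set $l_i=h$ for each pair in turn. Stop as soon as $\sum_ir_i(l_i)\le M$, and let $W^*$ be the last index used. Then $W_i(l_i)\le W^*\le W_i(l_i+1)$. The last step reduces the sum by less than one and by a factor of at most two. This gives items 1 and 2.

Sum (1) over users and slots. The function $|V|$ grows at most linearly, and under a policy of finite cost the mean ages are bounded along a subsequence of times. So every policy feasible for the relaxed problem costs at least $\sum_ig_i-MW^*$. The thresholds $l_i$ attain this value. In the integer model, we randomize the last step so that exactly $M$ channels are used on average. This gives item 3.

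By (2), $l_i+1\asymp\sqrt{W^*}$ for all $i$. Since $\sum_ir_i(l_i)\in[M/2,M]$, we get $\sqrt{W^*}\asymp\ell$. The mean age under these thresholds is of order $\ell$, which gives item 4. ∎

## Appendix B. Proofs of Lemmas 1 and 2

**Lemma 1.** Suppose that at least $H$ slots have elapsed, so that every age is at most twice the elapsed time. Let $x\ge C\ell$ and $X(t)\ge x$. Then $M$ users have $y_i(t)\ge x/B$.

During the preceding $k=\lfloor x/(2B)\rfloor$ slots, these users had fine ages at least $x/(2B)$. So $X\ge x/(2B^2)$ in those slots, and every scheduled user had fine age at least $x/(2B^3)$. Each user therefore delivered at most $B^2+1$ packets.

For $C$ large, this means at most $(B^2+1)N\le Mk/(2\Lambda)$ successes in $Mk$ attempts. Each attempt succeeds with conditional probability at least $1/\Lambda$. By Chernoff's bound, the event has probability at most $e^{-Mk/(8\Lambda)}$, which proves the first claim.

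If $h_i(t)>2k$, then user $i$ had index at least $k/B$ in the preceding $k$ slots. By our choice of time $0$, the first claim applies to these slots. Either $X\ge k/B$ in one of them, or user $i$ was scheduled and failed in all of them. For $k\ge C\ell$, the probability is at most $ke^{-cMk}+(1-1/\Lambda)^k$. ∎

**Lemma 2.** Let $m(t)$ be the least integer $m\ge0$ with $2^{-m}<X(t)-X'(t)$, and put
$$\theta(t)=2^{-m(t)}\lfloor2^{m(t)}X(t)\rfloor .$$
Then $\theta(t)\in(X'(t),X(t)]$ and $\theta(t)>X(t)-1$.

By (R2), an index that is at most $X(t)$ at time $t$ is at most $X(t)+B$ at time $t+1$. So $X(t+1)\le X(t)+B$, and $\Delta\theta\le B+1$.

Let $\mu$ put mass $2^{-m-1}/(j(j+1))$ on $j2^{-m}$ for every $m\ge0$ and $j\ge1$, adding the masses of coinciding points. Then
$$\log\frac1{\mu(\theta(t))}\le C\big(1+m(t)+\log(1+X(t))\big).$$

Suppose that $m(t)>m$ and $X(t)\le x=x_0+m$. Then two users, whose current packets are at most $Bx+1$ slots old, have indices above $\theta_0$ and within $2^{-m}$ of each other. For two fixed users and two fixed delivery slots, this is a condition on two independent uniform variables. By (R2), it has probability at most $2B2^{-m}$. A union bound and Lemma 1 give
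$$\Pr(m(t)>m)\le CN^2(N+m)^22^{-m}+e^{-cm}.$$
Hence $\mathbb Em(t)\le C\log N$. Also $\mathbb E\log(1+X(t))\le C\log N$ by Lemma 1. ∎

## Appendix C. Proof of Lemma 3

Put $\gamma=p-2\eta>0$, and let
$$f(t)=e^{p\Delta n(t)+\eta\psi(\Delta n(t))},\qquad L(t)=1-\Delta n(t).$$

**Step 1: an elementary inequality.** We claim that
$$f(t)\,(q+pu)\,e^{\gamma(L(t)-u)}\le1\qquad\text{for }0\le u\le L(t)^+.\tag{5}$$
Write $d=\Delta n(t)$ and $x=1-u\in[\min(d,1),1]$. The logarithm of the left side is
$$px+\log(1-px)-2\eta(x-d)+\eta\psi(d).$$
For $v\le1$ we have $v+\log(1-v)\le-\psi(v)/4$. So the first two terms sum to at most $-p^2\psi(x)/4$.

If $d\le1$, then $x\ge d$ and $\psi(d)\le\psi(x)+2(x-d)$, because $\psi$ is 2-Lipschitz. The total is at most $(\eta-p^2/4)\psi(x)\le0$. If $d>1$, then $x=1$ and the total is at most $-p^2/4+3\eta R\le0$.

**Step 2: a backward kernel.** A packet delivered in slot $s\ge1$ has time stamp $\tau=s+1-U$, which is uniform on $(s,s+1)$. While this packet is current, the user is scheduled in slot $t$ exactly when $\tau\le\bar\tau(t)$, where $\bar\tau(t)=t-n(t)$. This inequality fails for $t\le s$, since $n\ge0$. Define
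$$A_t(\tau)=\mathbf 1\{\tau>1\}\prod_{\substack{1\le t'<t\\ \tau\le\bar\tau(t')}}qf(t'),\qquad Q_t(\tau)=pf(t)A_t(\tau)\mathbf 1\{\tau\le\bar\tau(t)\}.$$
Given the stamp $\tau$, the number $Q_t(\tau)$ is the probability that the next delivery is in slot $t$, multiplied by the product of $f$ over the attempts made until then.

We prove by induction on $t\ge0$ that, for all $\tau$ and all $x\ge0$,
$$A_{t+1}(\tau)\le e^{-\gamma(\bar\tau(t)-\tau)^+},\qquad\int_{-\infty}^{\bar\tau(t)-x}A_{t+1}\le\frac qp\,e^{-\gamma x}.\tag{6}$$
Both hold for $t=0$, since $\bar\tau(0)\le0$.

Assume (6) for $t-1$, and note that $\bar\tau(t)=\bar\tau(t-1)+L$ with $L=L(t)$. Then
$$pf(t)\int_{-\infty}^{\bar\tau(t)-x}A_t\le\begin{cases}f(t)\big(q+p(L-x)\big),&x\le L,\\ f(t)\,q\,e^{-\gamma(x-L)},&x>L.\end{cases}$$
By (5), with $u=L-x$ or $u=0$, both expressions are at most $e^{-\gamma x}$. Taking $x=0$ gives
$$\int Q_t(\tau)\,d\tau\le1.\tag{7}$$
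For $\tau\le\bar\tau(t)$ we have $A_{t+1}=qf(t)A_t$, which gives the second part of (6). For the same $\tau$, the first part follows from $qf(t)\le e^{-\gamma L}$. For $\tau>\bar\tau(t)$ we have $A_{t+1}=A_t\le1$. The induction is complete.

**Step 3: integration.** Consider the event that the deliveries in $[1,T]$ occur in exactly $J+1\ge2$ slots $t_0<\dots<t_J$, with $J$ and $t_J$ fixed. The first stamp $\tau_0$ has density at most one, and each later stamp is uniform in its slot. So the event contributes at most
$$\int\prod_{j=1}^JQ_{t_j}(\tau_{j-1})\,d\tau_0\cdots d\tau_{J-1},\qquad t_j=\lfloor\tau_j\rfloor\ \text{ for }j<J,$$
to the expectation. Integrating over $\tau_0$, then $\tau_1$, and so on, (7) bounds this by one.

There are at most $T(T-1)$ pairs $(J,t_J)$. Outcomes with fewer than two deliveries contribute at most one. ∎

## Appendix D. Proof of Proposition 3

From now on, we realize the channels through independent geometric variables $G_i(s)\ge1$ of parameter $p_i$. If user $i$ delivers in slot $s$, it needs $G_i(s)$ attempts for its next delivery. The initial packets are treated as delivered before the start. Let $\mathcal F_s$ be generated by all $U_i(s')$ and $G_i(s')$ with $s'<s$. Then $\theta(s)$ and the $d_i(s)$ are $\mathcal F_s$-measurable.

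Put $R=B(B+1)$, $\eta=1/(12R\Lambda^2)$ and
$$\lambda_i=\frac1{p_in_i'(\theta^*)}\in[1/B,\Lambda B].$$

**Upper bound.** Fix a deterministic path $\vartheta(0),\dots,\vartheta(T)>\theta_0$ in the support of $\mu$, with $\Delta\vartheta\le B+1$. From time $1$ on, run a copy of each user $i$ with thresholds $n_i(\vartheta(t))$. The copy uses the same state at time $1$ and the same variables $U_i,G_i$ as the real user.

Let $\Phi_i^\vartheta$ be the exponent in Lemma 3 for this copy. Given $\mathcal F_1$, the copies are independent. By Lemma 3 and Jensen's inequality,
$$\mathbb E\exp\Big(\frac1{\Lambda B}\sum_i\lambda_i\Phi_i^\vartheta\Big)\le T^{2N}.$$
Multiply by $\prod_t\mu(\vartheta(t))$, sum over $\vartheta$, and keep only the term $\vartheta=\theta$. In that term the copies coincide with the real users. Jensen's inequality and Lemma 2 now give
$$\mathbb E\sum_i\lambda_i\Phi_i^\theta\le C(T+1)\log N+CN\log T.\tag{8}$$

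The sum $\Phi_i^\theta$ omits at most $2\max_{t\le T+1}h_i(t)$ scheduled slots. Each omitted term is at most $C(1+\max_{t\le T}\theta(t))$ in absolute value. By Lemma 1, including them changes (8) by $o(T)$.

**Lower bound.** Write $\Delta n_i(t)=n_i(\theta(t))-n_i(\theta(t-1))$, and let
$$\zeta(t)=\min\big(1,|\theta(t)-\theta^*|/\ell\big)\le|\delta(t)|/\ell .$$
By (R2) and the inequality $|x|\zeta\le\psi(x)+\zeta^2$,
$$\lambda_ip_i\Delta n_i(t)\ge\Delta\theta(t)-\kappa\big[2\psi(\Delta\theta(t))+\zeta(t)^2+\zeta(t-1)^2\big].$$
Also $\lambda_i\psi(\Delta n_i(t))\ge\psi(\Delta\theta(t))/B^3$.

Neither lower bound depends on $i$, and exactly $M$ users are scheduled in each slot. So the completed sum in (8) is at least
$$M\big(\theta(T)-\theta(0)\big)+M\sum_{t=1}^T\Big[\Big(\frac\eta{B^3}-2\kappa\Big)\psi(\Delta\theta(t))-\kappa\zeta(t)^2-\kappa\zeta(t-1)^2\Big].$$
Take expectations, divide by $MT$ and let $T\to\infty$. ∎

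## Appendix E. Proof of Proposition 4

### 1) Estimates on cycles

Let $\omega_k(s)=\max_{0\le j\le k}|\delta(s+j)-\delta(s)|\le x_0$. Separate the increments of $\theta$ of size at most one from the larger ones. Apply the Cauchy–Schwarz inequality to the former and the bound $\omega_k\le x_0$ to the latter. This gives $\omega_k(s)^2\le C(k+\ell)\sum_{j=1}^k\psi(\Delta\theta(s+j))$, and hence
$$\|\omega_k\|^2\le Ck(k+\ell)\,\mathcal E.\tag{9}$$
Put $k_0=\lfloor Bx_0\rfloor+1$ and $\omega=\omega_{k_0}$.

Call slot $s$ *good* if $\theta(s+k)\le\max(x_0,(k-1)/B)$ for all $k\ge0$, and *bad* otherwise. By Lemma 1, a slot is bad with probability at most $Ce^{-cN}$. Therefore, if a variable has fourth moment polynomial in $N$, its restriction to this event has second moment at most $C$.

For a delivery of user $i$ in slot $s$, let $Y_i(s)$ be the number of slots until its next delivery. Define the frozen threshold $n_i^\circ(s)=n_i(\theta^*+\delta(s))\le Bx_0$. With $K$ computed from $U_i(s)$, put
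$$Y_i^\circ(s)=K(n_i^\circ(s))+G_i(s),\qquad Y_i^*(s)=K(n_i^*)+G_i(s).$$

If $s$ is good, the true threshold stays within $B\omega(s)$ of $n_i^\circ(s)$ for the next $k_0$ slots. After that, the fine age exceeds both thresholds. Thus:

> $(\ast)$ In a cycle that starts at a good slot $s$, the action agrees with the threshold $n_i^\circ(s)$, except at fine ages within $B\omega(s)$ of it. Moreover, $Y_i(s)\le k_0+G_i(s)$.

Let $\Gamma_i=e^{G_i(s)/(4\Lambda)}$, so that $\mathbb E\Gamma_i^2\le C$.

**Lemma 4.** For any $\mathcal F_s$-measurable reals $v_i$, there is $Z\ge0$ with $\mathbb EZ^2\le CM$ such that, simultaneously for all $x\ge0$,
$$\sum_id_i(s)\,\Gamma_i\,\mathbf 1\{\operatorname{dist}(U_i(s)-v_i,\mathbb Z)\le x\}\le CM\min(x,1)+Z .$$

*Proof.* Let $Z_k$ be the left side at $x=2^{-k}$, for $k\ge1$. Given $\mathcal F_s$, it is a sum of at most $M$ independent terms, and its mean and variance are at most $CM2^{-k}$. Take $Z=\sum_k|Z_k-\mathbb E[Z_k\mid\mathcal F_s]|$. The left side is nondecreasing in $x$ and constant for $x\ge1/2$, so the claim follows. ∎

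Let $\rho=c_1/\ell$, with $c_1$ a sufficiently small constant, and define
$$\mathcal R(s)=\sum_id_i(s)\,|Y_i-Y_i^\circ|\,e^{\rho\max(Y_i,Y_i^\circ)} .$$
At a good slot, $(\ast)$ gives
$$|Y_i-Y_i^\circ|\le(2B\omega+1)\,\mathbf 1\{\operatorname{dist}(U_i-n_i^\circ,\mathbb Z)\le B\omega\},$$
and the exponential is at most $C\Gamma_i$. By Lemma 4 and $\omega\le C\ell$, we get $\mathcal R\le C(M\omega+\ell Z)$ at good slots. By Lemma 1, $\mathcal R(s)$ has fourth moment polynomial in $N$. Including the bad slots,
$$\|\mathcal R\|\le C\big(M\|\omega\|+\ell\sqrt M\big).\tag{10}$$

### 2) A low-pass filter

Fix $T$. Put $\langle f,f'\rangle=\frac1T\mathbb E\sum_{s=1}^Tf(s)f'(s)$, with norm $\|\cdot\|_T$. Terms written $o(1)$ vanish as $T\to\infty$.

Let $\beta\le1/2$ be a constant to be chosen. Extend $\delta(1),\dots,\delta(T)$ periodically, and let $u$ be the part of its discrete Fourier expansion with frequencies $|\xi|\le\beta\rho$. Write $\nabla u(s)=u(s+1)-u(s)$. By Parseval's identity,
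$$\|\nabla^mu\|_T\le(\beta\rho)^m\|\delta\|_T .$$
Hence $\tilde u=\sum_{m\ge1}\rho^{-m}|\nabla^mu|$ satisfies $\|\tilde u\|_T\le2\beta\|\delta\|_T$.

For $k=\lceil2\pi/(\beta\rho)\rceil$ and $\beta\rho<|\xi|\le\pi$, we have $\frac1k\sum_{j=1}^k|e^{\mathrm i\xi j}-1|^2\ge1$. Parseval's identity then gives
$$\|\delta-u\|_T\le\|\omega_k\|_T+o(1).\tag{11}$$

Let $m_i=\mathbb EY_i^*=1/(p_ir_i)\asymp\ell$ and
$$F_i(x)=\frac1{m_i}\sum_{j\ge0}\Pr(Y_i^*>j)\,x^j .$$
Then $F_i(1)=1$. For complex $x$ with $|x-1|\le\rho$ and $c_1$ small,
$$|F_i(x)-1|\le\frac{\rho}{m_i}\,\mathbb E\big[(Y_i^*)^2e^{\rho Y_i^*}\big]\le\frac12 .$$
Define $u_i$ by dividing the Fourier coefficient of $u$ at frequency $\xi$ by $F_i(e^{\mathrm i\xi})$. Then
$$\sum_j\Pr(Y_i^*>j)\,u_i(s+j)=m_iu(s),\qquad\sum_{s=1}^Tu_i(s)=\sum_{s=1}^Tu(s).\tag{12}$$

Expand $(1+x)^j/F_i(1+x)=\sum_mb_{ijm}x^m$. Cauchy's estimate gives $b_{ij0}=1$ and $|b_{ijm}|\le2(1+\rho)^j\rho^{-m}$. Therefore
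$$u_i(s+j)=\sum_{m\ge0}b_{ijm}\nabla^mu(s),\qquad|u_i(s+j)-u(s)|\le2(1+\rho)^j\,\tilde u(s).\tag{13}$$

### 3) Flow balance

The intervals $[s,s+Y_i(s))$, taken over the deliveries $s\in[1,T]$ of user $i$, tile $[1,T]$ up to two end pieces. These pieces have bounded mean length by Lemma 1, and $|u_i|\le2x_0\sqrt T$ by Parseval's identity. Using (12),
$$\Big\langle\sum_ir_i,\,u\Big\rangle=\frac1T\,\mathbb E\sum_{s=1}^T\sum_id_i(s)\,r_i\sum_{j\ge0}\mathbf 1\{j<Y_i\}\,u_i(s+j)+o(1).\tag{14}$$

Write $\Pr_s$ for probability given $\mathcal F_s$, and split
$$\begin{aligned}\mathbf 1\{j<Y_i\}={}&\Pr(j<Y_i^*)+\big[{\Pr}_s(j<Y_i^\circ)-\Pr(j<Y_i^*)\big]\\&+\big[\mathbf 1\{j<Y_i^\circ\}-{\Pr}_s(j<Y_i^\circ)\big]+\big[\mathbf 1\{j<Y_i\}-\mathbf 1\{j<Y_i^\circ\}\big].\end{aligned}$$
We estimate the four contributions to (14). The constants do not depend on $\beta$.

*First term.* By (12), it contributes $\langle\sum_id_i/p_i,\,u\rangle$. Given the observed past, $\sum_id_i(s)/p_i$ has mean $M$ and variance at most $CM$. So this contribution differs from the left side of (14) by at most $(M\sigma+C\sqrt M)\|\delta\|_T$.

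*Second term.* The bracket has the same sign for all $j$, and its sum over $j$ is $n_i^\circ-n_i^*$. Its absolute sum with weights $(1+\rho)^j$ is at most
$$\mathbb E\big[|K(n_i^\circ)-K(n_i^*)|\,e^{\rho(k_0+G_i)}\,\big|\,\mathcal F_s\big]\le C|\delta(s)| .$$
By (13), the contribution is $\langle I,u\rangle$, where
$$I(s)=\sum_id_i(s)\,r_i\,\big(n_i^\circ(s)-n_i^*\big),$$
up to an error of at most $C(M/\ell)\beta\|\delta\|_T^2$.

*Third term.* By (13), it contributes $\sum_m\langle S_m,\nabla^mu\rangle$, where
$$S_m(s)=\sum_id_i(s)\,r_i\sum_jb_{ijm}\big[\mathbf 1\{j<Y_i^\circ\}-{\Pr}_s(j<Y_i^\circ)\big].$$
Given $\mathcal F_s$, this is a sum of at most $M$ independent centered terms. We have $r_i\sum_{j<Y_i^\circ}|b_{ijm}|\le C\rho^{-m}\Gamma_i$, so $\|S_m\|_T\le C\sqrt M\rho^{-m}$. By the Cauchy–Schwarz inequality, the contribution is at most $C\sqrt M\|\delta\|_T$ in absolute value.

*Fourth term.* By (13), its absolute value is at most
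$$\frac C\ell\,\big\langle\mathcal R,\,|u|+\tilde u\big\rangle\le\frac C\ell\,\|\mathcal R\|_T\|\delta\|_T .$$

It remains to bound $\langle I,u\rangle$ from below. By (R2), $I\delta\ge(c/\ell)\,\delta^2\sum_id_i$ and $|I|\le C(M/\ell)|\delta|$. Given the observed past, $\sum_id_i(s)$ has mean at least $M/\Lambda$. Hence
$$\langle I,u\rangle\ge\frac M\ell\Big(c\|\delta\|_T^2-C\|\delta\|_T\|\delta-u\|_T\Big).$$

Inserting these estimates into (14) gives
$$\|\delta\|_T^2\le C\|\delta\|_T\Big(\beta\|\delta\|_T+\|\delta-u\|_T+\frac{\|\mathcal R\|_T}M+\ell\sigma+\frac\ell{\sqrt M}\Big)+o(1).$$
Choose $\beta$ so that $C\beta\le1/2$. The integer $k$ in (11) is then of order $\ell$. Letting $T\to\infty$ and using (9)–(11) proves the proposition. ∎

## Appendix F. Proof of Proposition 5

Let $x(s)=B(|\delta(s)|+\omega(s))+b\le C\ell$. By (9) and Theorem 1,
$$\|x\|^2\le C(\ell^2\varepsilon+b^2).$$
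Put $\chi=x$ in the real model and $\chi=x+1$ in the integer model.

Consider a cycle of user $i$ that starts at a good slot $s$. By $(\ast)$, its actions agree with the threshold $l_i$ except at fine ages within $x(s)$ of $l_i$. So the cycle has no regret unless $\operatorname{dist}(U_i(s)-l_i,\mathbb Z)\le x(s)$.

In that case, (4) shows that there are at most $2x+1$ wrong idle slots, each with regret at most $C\chi$. There are at most $G_i(s)$ wrong attempts, each with regret at most $C(\chi+\chi^2)$. The regret of the cycle is thus at most $C\Gamma_i\chi(1+x)$.

By Lemma 4, all the cycles that start at $s$ together have regret at most
$$C\chi(1+x)\big(M\min(x,1)+Z\big)\le C\big(M\chi x+\chi(1+x)Z\big).$$

Any cycle has regret at most $CY_i(Y_i+\ell)^2$. By Lemma 1, bad slots therefore add at most $C$ per slot in expectation.

We have $x(1+x)Z\le C\ell xZ\le C(Mx^2+\ell^2Z^2/M)$ and $\mathbb EZ^2\le CM$. So the average regret in the real model is at most
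$$C\big(M\|x\|^2+\ell^2\big).$$
In the integer model there is an additional $C(M\|x\|+\sqrt M)$. The three bounds follow from $\varepsilon\ge(\log2)/M$ and $\|x\|\le1+\|x\|^2$. ∎

## Appendix G. Proofs of Theorems 2 and 3

By Lemma 1, mean ages are bounded, so $J^\pi-J^{RP}$ is the average regret. By Proposition 2, $J^{RP}\ge cM\ell^2$. It remains to check the hypotheses of Proposition 5.

**Whittle's index.** The same schedule is produced by $\varphi_i(y)=\sqrt{2W_i(y+o_i)}$, where $o_i=0$ in the real model. With $v_i=\sqrt{w_ip_i}$, formula (2) gives
$$\varphi_i(y)^2=v_i^2\big[(y+e_i)^2-f_i^2\big],\qquad n_i(\theta)=\sqrt{\theta^2/v_i^2+f_i^2}-e_i .$$
Here $0\le f_i\le e_i\le\Lambda+1$. Explicitly, $(e_i,f_i)=(1/p_i,\sqrt{q_i}/p_i)$ in the real model, and $f_i=1/p_i-1/2$, $e_i=f_i+o_i$ in the integer model. In particular, $\varphi_i(y)\ge v_iy$.

Take $\theta^*=\sqrt{2W^*}\asymp\ell$ and $\theta_0=c_2\ell$. Choose $c_2\le1/(4\sqrt\Lambda)$ small enough that $\theta_0<\theta^*$. For $\alpha$ small, we then have $\varphi_i(0)\le\theta_0$ and, on $[\theta_0,\infty)$,
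$$n_i(\theta)\asymp\theta,\qquad n_i'(\theta)\asymp1,\qquad|n_i''(\theta)|\le C/\theta^3 .$$
So (R1) and (R2) hold with $B=B(\Lambda)$ and $\kappa=C\alpha^2$.

There are at most $M$ deliveries per slot. After $N$ slots, at least $N/2$ users therefore have $h_i>\lfloor\ell/2\rfloor$. If $\ell\ge4$, these are more than $M$ users, and each has $y_i>\ell/4$. This gives (R3). Choose $\alpha_0$ so small that all of this holds and $\kappa\le\kappa_0$.

In the real model, and with tuned shifts, $n_i^*=l_i$. So $b=0$ and $\sigma\le1/M$, which proves Theorem 2 and Theorem 3(a).

With arbitrary shifts, $|n_i^*-l_i|\le1$. Then $|r_i-r_i(l_i)|\le C/\ell^2$, so $\sigma\le1/M+C/\ell$. This proves Theorem 3(c) for Whittle's index.

**Max-Weight.** Take $\varphi_i(y)=v_iy$, $\theta_0=0$ and $\theta^*=\sqrt{2W^*}$. The policy is regular with $\kappa=0$. The formula for $n_i$ above shows that $|\theta^*/v_i-l_i|\le C$, so the same argument applies.

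**Relative age.** Suppose first that all $l_i\ge1$, so that $l_i\asymp\ell$. Take $\varphi_i(y)=\ell y/l_i$, $\theta_0=0$ and $\theta^*=\ell$. The policy is regular with $\kappa=0$, $b=0$ and $\sigma\le1/M$, which gives (3).

Now suppose that $N_0\ge1$ users have $l_i=0$. Then $\ell\le C$ and all $l_i\le C$. These users are always scheduled and have no regret, and $N_0<M$ by Proposition 2.

The other $N'=N-N_0$ users share $M'=M-N_0$ channels. Their rates $r_i(l_i)\ge c$ sum to a value in $[M'-1,M']$, so $1<N'/M'\le C$. The policy on this subsystem is regular with $\kappa=0$, $b=0$ and $\sigma\le1/M'$.

The proof of Proposition 5 uses only regularity and item 1 of Proposition 2, so it applies to the subsystem. The regret is at most $C(\log N+\sqrt{M\log N})$. Since $J^{RP}\ge cN$, this gives (3). ∎

## Appendix H. Proofs of Propositions 6 and 7

**Proposition 6.** Take $K$ groups of $M$ users with $p_i=1$. Group $k\in\{1,\dots,K\}$ has weight $\bar w_k=e^{2k/(K+1)}$ and initial age $K+1-k$. Its index at age $h$ is $\bar w_kh(h+1)/2$.

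Suppose that group $k$ has age $K$ and that group $k+j$ (modulo $K$) has age $K-j$, for $1\le j<K$. The ratio of the index of group $k+j$ to that of group $k$ is at most
$$e^{2j/(K+1)}\Big(1-\frac jK\Big)\Big(1-\frac j{K+1}\Big)<1 .$$
So group $k$ is scheduled, and the groups are served cyclically forever. The cost is $M\frac{K+1}2\sum_k\bar w_k$.

Let $S=\sum_k\sqrt{\bar w_k}$. Serving each user of group $k$ every $\lceil S/\sqrt{\bar w_k}\rceil$ slots is feasible for the relaxed problem. Hence $J^{RP}\le M(S^2/2+\sum_k\bar w_k)$.

As $K\to\infty$, we have $\sum_k\bar w_k\sim K(e^2-1)/2$ and $S\sim K(e-1)$. So $J^\pi/J^{RP}$ is bounded below by a quantity that does not depend on $M$ and tends to
$$\frac{e+1}{2(e-1)}=1.0819\ldots$$
For fixed $K$, Theorem 3(b) gives $J^{OPT}/J^{RP}\to1$ as $M\to\infty$. ∎

**Proposition 7.** Apply (1) with $\nu=3/2$, so that $W=7/4$ and $g=7/2$. The threshold $1$ has no regret and uses exactly $M$ channels on average. Hence $J^{RP}=Ng-MW=7N/3$.

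By (1), a constant amount is added to this cost by each unused channel, each scheduled user of age $1$, and each idle user of age at least $2$. The number of such events in a slot is at least the distance between $N/3$ and the number of users of age $1$.

Given the past, the number of users of age $1$ is binomial with parameter $1/2$. Whatever the number of trials, its mean distance from $N/3$ is at least $c\sqrt N$. Thus $J^{OPT}\ge J^{RP}+c\sqrt N$. ∎
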